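\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Weak Jacobi forms for all lattices of rank at most eight and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

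\begin{document}\maketitle

\begin{abstract}
We determine the module of weak Jacobi forms for every even positive definite lattice $L$ of rank at most $7$. Its generators correspond to a space of polynomials defined by the shortest vectors in the classes of $L^\vee/L$, and they are given by explicit determinants. This description fails in rank $8$. We prove that the failure always comes from rational elliptic surfaces, and we find the weights of the generators for every lattice of rank $8$. In rank $9$ we compute the dimension of each space of weak Jacobi forms which has no common theta factor. As applications we obtain, for each lattice of rank at most $7$, an identity for a power of the eta-function, a description of all $q^0$-terms and a system of modular differential equations.
\end{abstract}

\section{Introduction}

In this paper we describe the module $J^w_{*,1}(L)$ of weak Jacobi forms for an arbitrary even positive definite lattice $L$ of rank $n\le 8$. We impose no invariance under a finite group. Forms of index $m$ for $L$ are forms of index $1$ for the rescaled lattice $L(m)$, so all indices are covered.

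For $n=1$ Eichler and Zagier proved that the first Taylor coefficients at $z=0$ identify a space of weak Jacobi forms with a direct sum of spaces of modular forms (see \cite[\S 9]{EZ}). Most of the later structure theory concerns root systems. By Wirthm\"uller's theorem the Weyl invariant forms for an irreducible root system other than $E_8$ form a polynomial ring (see \cite{Wi} and \cite{Wa2}). Adler and Gritsenko constructed the generators for $D_n$, $n\le 8$, and found differential equations relating them (see \cite{AG}). For $E_8$ the invariant ring is not polynomial (see \cite{Wa1}), and Sakai identified it with the ring of covariants of a binary quartic and a binary sextic (see \cite{Sa}).

Much less is known without a Weyl group. All lattices of rank two were treated by Wang and Williams in \cite{WW}. For any lattice the module is free, and the \emph{sum} of the weights of its generators is known (see \cite{Ga}, \cite{CF}). Li, Wang and Zhang used this recently to study invariant forms for the lattices $D_{8d}^+$ (see \cite{LWZ}). Taylor coefficients give an embedding into a sum of spaces of modular forms (see \cite{Zh}). The problem is to find the individual weights and the image of such an embedding.

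Our answer is as follows. For each class of $L^\vee/L$ take the sum of $e^{2\pi i(l,\z)}$ over its shortest vectors $l$. The lowest Taylor terms of the linear combinations of these sums span a graded space of polynomials $\cP(L)$. We prove in \S 4 that
$$
J^w_{*,1}(L)\big/(E_4,E_6)J^w_{*,1}(L)\;\cong\;\cP(L)\qquad\text{for every $L$ of rank } n\le 7,
$$
where weight $-j$ corresponds to degree $j$. The lattice $E_8$ shows that the bound on the rank is sharp. In \S 5 we prove that for $n=8$ all generators have weight at least $-\sigma(L)$, where $2\sigma(L)$ is the least norm of a tensor of rank $8$ in $L\otimes E_8$, and that the isomorphism still holds in the weights $k\ge 9-\sigma(L)$. This determines all the weights. For $n=9$ we obtain a partial result, and for $n\ge10$ our method does not apply. Explicit generators for $n\le 7$ and other applications are given in \S 6.

To prove these results we regard $\Proj J^w_{*,*}(L)$ as a family over the $(E_4,E_6)$-plane and study its fibre over the origin. One component of this fibre is birational to a power of the cuspidal cubic, and it accounts for $\cP(L)$. Any other component gives one more valuation of log discrepancy at most $2$. We classify such valuations in \S 3 and show that this forces $10-n\le 2$.

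The use of the whole Weierstrass family, including the cuspidal cubic, goes back to the work on Wirthm\"uller's theorem (see \cite{Wi}, \cite{FMW}). Rational elliptic surfaces are the main tool of \cite{Sa}. The number $10-n$ is familiar from the canonical class of Kuga varieties (see \cite{Ma}), and the passage from exponentials to lowest Taylor terms is the construction of de Boor and Ron \cite{BR}.

\section{Weak Jacobi forms and shortest vectors: definitions and examples}

Let $L$ be an even positive definite lattice of rank $n\ge1$ and let $d=|L^\vee/L|$. We write $q=e^{2\pi i\tau}$, $\zeta^l=e^{2\pi i(l,\z)}$ and $M_*=\bigoplus M_k=\C[E_4,E_6]$.

\begin{definition}
A \emph{weak Jacobi form of weight $k$ and index $m$} for $L$ is a holomorphic function $\varphi=\sum_{r\ge0,\,l\in L^\vee}a(r,l)q^r\zeta^l$ on $\mathcal H\times(L\otimes\C)$ such that
\begin{align*}
\varphi\Bigl(\frac{a\tau+b}{c\tau+d'},\frac{\z}{c\tau+d'}\Bigr)&=(c\tau+d')^k e^{\pi i m\frac{c(\z,\z)}{c\tau+d'}}\varphi(\tau,\z),\\
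\varphi(\tau,\z+\lambda\tau+\mu)&=e^{-2\pi im(\lambda,\z)-\pi im(\lambda,\lambda)\tau}\varphi(\tau,\z)
\end{align*}
for $\left(\begin{smallmatrix}a&b\\c&d'\end{smallmatrix}\right)\in SL_2(\Z)$ and $\lambda,\mu\in L$. The space of these forms is $J^w_{k,m}(L)$. We put
$$
R_m=\bigoplus_kJ^w_{k,m}(L),\qquad R=\bigoplus_{m\ge0}R_m,\qquad \bar J=\bigoplus_k\bar J_k=R_1/(E_4,E_6)R_1 .
$$
\end{definition}

For $\gamma\in L^\vee/L$ let $\mu_\gamma=\min_{l\in\gamma}(l,l)$ and
$$
\Theta_\gamma=\sum_{l\in\gamma}q^{(l,l)/2}\zeta^l,\qquad f_\gamma=\sum_{l\in\gamma,\ (l,l)=\mu_\gamma}\zeta^l .
$$
We denote by $V(L)$ the span of the $f_\gamma$. A form of index one is a sum $\sum h_\gamma(\tau)\Theta_\gamma$ with a vector-valued modular form $(h_\gamma)$, and it is weak exactly when $h_\gamma=O(q^{-\mu_\gamma/2})$. The free module theorem, applied to the vectors $\eta^n(h_\gamma)$ of integral weight, gives the following.

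\begin{proposition}\label{free}
{\rm(see \cite[Theorem 3.4]{Ga}, \cite[\S 5]{CF}, \cite[\S 2]{LWZ})}
The $M_*$-module $R_1$ is free of rank $d$. For a homogeneous basis $\varphi_i=\sum h_{i\gamma}\Theta_\gamma$ the determinant $\det(h_{i\gamma})$ is a non-zero constant multiple of $\eta^{-12\sum\mu_\gamma}$. The analogous statements hold for the parts of even and of odd weight. There $\gamma$ runs over the classes modulo $\pm1$, with $2\gamma\ne0$ in the odd case.
\end{proposition}

In particular, the $\varphi_i(\tau,\cdot)$ form a basis of the span of the $\Theta_\gamma(\tau,\cdot)$ for each $\tau$, and their $q^0$-terms form a basis of $V(L)$. Let $k_i$ be the weight of $\varphi_i$. We want to find the Laurent polynomial
$$
W_L(x)=\sum_i x^{k_i}=\sum_k\dim\bar J_k\cdot x^k .
$$
The next lemma is a form of the classical Riemann--Roch formula.

\begin{lemma}\label{RR}
For $\varepsilon=\pm1$ we have
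$$
W_L(\varepsilon)=\#\{\gamma:\varepsilon\gamma=\gamma\},\qquad
\varepsilon W_L'(\varepsilon)=\sum_{\varepsilon\gamma=\gamma}\Bigl(\frac n2-6\mu_\gamma\Bigr).
$$
If $r\in\{-1,0,1\}$ and $\tau_r\in\mathcal H$ is the root of $\tau^2-r\tau+1$, then
$$
W_L(\tau_r)=(\tau_r/i)^{n/2}d^{-1/2}\sum_\gamma e^{\pi i(r-2)(\gamma,\gamma)} .
$$
These values determine $W_L$ modulo $(1-x^4)(1-x^6)$.
\end{lemma}
\begin{proof}
The first two formulas follow from the ranks and the weights of the determinants of the even and odd parts. The point $\tau_r$ is fixed by $\tau\mapsto r-1/\tau$. Hence the operator $f(\z)\mapsto e^{-\pi i(\z,\z)/\tau_r}f(\z/\tau_r)$ multiplies $\varphi_i(\tau_r,\cdot)$ by $\tau_r^{k_i}$. In the basis $\Theta_\gamma(\tau_r,\cdot)$ its matrix is $(\tau_r/i)^{n/2}d^{-1/2}e^{\pi ir(\gamma,\gamma)-2\pi i(\gamma,\delta)}$, and we compare the traces. The roots of $(1-x^4)(1-x^6)$ are the $\tau_r$, their conjugates and the double roots $\pm1$.
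\end{proof}

\begin{definition}
Let $\cP_j(L)$ be the space of Taylor terms of degree $j$ at $\z=0$ of those $f\in V(L)$ which have no terms of smaller degree. We put $\cP_j(L)=0$ for $j<0$ and $\cP(L)=\bigoplus_j\cP_j(L)$. This space has dimension $d$.
\end{definition}

If the Taylor expansion at $\z=0$ of a weak Jacobi form $\varphi$ of weight $k$ starts in degree $j$, then the coefficients of this first term belong to $M_{k+j}$. Therefore $j\ge-k$, and the term of degree $-k$ does not depend on $\tau$. We denote this term by $T(\varphi)$, with $T(\varphi)=0$ for $k>0$. The map $T$ is multiplicative, and $T(E_4)=T(E_6)=0$. Since $T(\varphi)$ can be read off from the $q^0$-term of $\varphi$, we obtain $O(L)$-equivariant maps
$$
T:\bar J_k\to\cP_{-k}(L).
$$

\begin{lemma}\label{inj}
If these maps are injective for all $k\ge k'$, then they are bijective for all $k\ge k'$.
\end{lemma}
\begin{proof}
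Let $k\ge k'$ and let $f\in V(L)$ have no terms of degree less than $-k$. Write $f$ as the $q^0$-term of $\sum a_i\varphi_i$ with $a_i\in\C$. If the largest $k_i$ with $a_i\neq0$ were greater than $k$, then by injectivity $f$ would have a non-zero term of degree $-k_i<-k$. So the term of degree $-k$ of $f$ is $T(\sum_{k_i=k}a_i\varphi_i)$.
\end{proof}

\begin{example}\label{Dn} {\it The lattices $D_n$.}
The space $V(D_n)$ is spanned by $1$, $\sum\cos2\pi z_i$, $\prod\cos\pi z_i$ and $\prod\sin\pi z_i$. Hence $\cP(D_n)$ has the basis
$$
1,\qquad \sum z_i^2,\qquad \Bigl(\sum z_i^2\Bigr)^2-2\sum z_i^4,\qquad z_1\cdots z_n .
$$
It corresponds to the forms $\varphi^{D_n}_{0,1}$, $\varphi^{D_n}_{-2,1}$, $\varphi^{D_n}_{-4,1}$, $\omega^{D_n}_{-n,1}$ of \cite{AG}.
\end{example}

\begin{example}\label{E8} {\it The lattice $E_8$.}
Here $\cP(E_8)=\C$, while the only generator is the theta-series $\Theta_{E_8}$ of weight $4$. Thus $T$ is not injective.
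\end{example}

\section{Weak Jacobi forms and the Weierstrass family}

\subsection{Jacobi forms as sections}

Let $S=\Spec\C[g_2,g_3]=\Spec M_*$. Let $\mathcal C\to S$ be the family of projective cubics $y^2=4x^3-g_2x-g_3$, and let $G\subset\mathcal C$ be the group scheme of smooth points of the fibres. We fix a basis $e_1,\dots,e_n$ of $L$, write $\z=\sum z_ie_i$ and put
$$
X=\mathcal C\times_S\dots\times_S\mathcal C\ \supset\ U=G\times_S\dots\times_SG=G\otimes L,\qquad K=\C(X).
$$
The group $\C^*$ acts on $X$, and $g_2,g_3,x_i,y_i$ have weights $4,6,2,3$. The morphism $X\to S$ is flat with integral Gorenstein fibres. The open set $U$ is smooth and its complement has codimension $2$. So $X$ is a normal Gorenstein variety of dimension $n+2$. Its canonical sheaf is generated by the form
$$
\Omega=dg_2\wedge dg_3\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_n}{y_n}\qquad\text{of weight }10-n .
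$$
The fibre of $U$ over $0\in S$ is $\C^n$, with $x_i=z_i^{-2}$ and $y_i=-2z_i^{-3}$. We denote its generic point by $\xi_0$. The maximal ideal of $\cO_{X,\xi_0}$ is $(g_2,g_3)$.

Write $(\z,\z)=\sum c_iz_i^2+\sum_{i<j}c_{ij}(z_i-z_j)^2$ with integral coefficients, and let $c$ be the sum of these coefficients. Let $\vartheta$ be the odd Jacobi theta-series and $\omega=\vartheta/\eta^3$. Since $L$ is even, the meromorphic function
$$
\psi=\prod_i\omega(\tau,z_i)^{c_i}\prod_{i<j}\omega(\tau,z_i-z_j)^{c_{ij}}
$$
transforms like a Jacobi form of weight $-c$ and index $1$, without character. Under the substitution $x_i=\wp(\tau,z_i)$, $y_i=\wp'(\tau,z_i)$ its divisor corresponds to the Weil divisor $D=\sum c_iD_i+\sum c_{ij}D_{ij}$ on $X$. Here $D_i$ and $D_{ij}$ are the closures of the subgroups $z_i=0$ and $z_i=z_j$ of $U$.

\begin{lemma}\label{sections}
The map $\varphi\mapsto\varphi/\psi^m$ is an isomorphism $R_m\cong H^0(X,\cO(mD))$. A form $\varphi$ of weight $k$ goes to a function of weight $k+mc$, which vanishes at $\xi_0$ if and only if $T(\varphi)=0$.
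\end{lemma}
\begin{proof}
Put $\delta=\prod_{i<j}(x_i-x_j)$. For large $N$ the elliptic function $\delta^N\varphi/\psi^m$ has poles only along the $D_i$. It is therefore a unique linear combination of finitely many monomials $\prod x_i^{a_i}y_i^{b_i}$ with $b_i\le1$. The coefficients are holomorphic in $\tau$, and they are modular by uniqueness. They are bounded as $q\to0$, because the monomials remain linearly independent at $q=0$. Hence $\varphi/\psi^m$ is a polynomial in $g_2,g_3,x_i,y_i$ divided by $\delta^N$. It has no poles along vertical divisors, so it is a section of $\cO(mD)$.

Conversely, since $X$ is normal, a homogeneous section $h$ of $\cO(mD)$ is a polynomial divided by a power of $\delta$. Then $h\psi^m$ is holomorphic and satisfies the functional equations. It is bounded as $q\to0$ when $\operatorname{Im}\z$ is fixed and general. So it is a weak Jacobi form.

Finally, for $\epsilon\to0$ and general $\z$ we have
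$$
h(\tau,\epsilon\z)=\epsilon^{-\wt h}\bigl(h|_{g_2=g_3=0}(\z)+O(\epsilon)\bigr),
$$
while $\psi(\tau,\epsilon\z)$ has exact order $c$ in $\epsilon$. This proves the last assertion.
\end{proof}

\subsection{Valuations of small log discrepancy}

All valuations below are divisorial, with value group $\Z$. The \emph{log discrepancy} of a valuation $v$ of $K$ is $A(v)=1+\ord_v\Omega$. We use the following standard fact. Suppose that $w$ is centred on a smooth variety and that $t_1\cdots t_r=0$ is a normal crossing divisor there. Then the log discrepancy of $w$ with respect to this variety is at least $\sum w(t_i)$, and equality holds only if $w$ is a monomial valuation in the $t_i$.

Two valuations are distinguished. The first one, $v_*$, is the order of vanishing at $\xi_0$, and $A(v_*)=2$. The second one, $v_0$, assigns to a polynomial function in $g_2,g_3,x_i,y_i$ the least weight of its non-zero homogeneous components. We shall see that $A(v_0)=10-n$.

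\begin{proposition}\label{mld}
Let $n\le9$. Then $X$ has canonical singularities. If $v(g_2)>0$, $v(g_3)>0$ and $A(v)\le2$, then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $v=v_*$;
\item[\rm(b)] $n\ge8$ and $v=v_0$;
\item[\rm(c)] $n=9$, $A(v)=2$, and there is a $\C^*$-invariant prime divisor $F\subset X$ such that $v(h)=\wt h+\ord_Fh$ for all homogeneous $h\in K^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) {\it Semistable reduction.} Let $v$ be any valuation with a centre on $X$. If $v(g_2)/4\ge v(g_3)/6$, we write $g_3=u^6$, $g_2=bu^4$ and let $B\subset S$ be the line $g_3=1$. Otherwise we write $g_2=u^4$, $g_3=bu^6$ and let $B$ be the line $g_2=1$. Let $X_B$ be the part of $X$ over $B$. Then $K(u)$ is the function field of $X_B\times\mathbb A^1_u$, where $X_B$ has the coordinates $b$, $x_i'=x_i/u^2$, $y_i'=y_i/u^3$. The extension $K(u)/K$ is cyclic of degree $6$ or $4$, and up to a constant
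$$
\Omega=u^{9-n}\,du\wedge db\wedge\frac{dx'_1}{y'_1}\wedge\dots\wedge\frac{dx'_n}{y'_n}.
$$
Let $w$ be a valuation of $K(u)$ over $v$, with ramification index $e$. Since $w(u),w(b)\ge0$, it has a centre on $X_B\times\mathbb A^1$. Let $A'(w)$ be its log discrepancy with respect to this variety. The ramification formula gives
\begin{equation}\label{ram}
eA(v)=A'(w)+(9-n)w(u).
\end{equation}

The discriminant has simple zeros on $B$, and the fibre over $b=0$ is smooth. Near the node of a singular fibre, $\mathcal C|_B$ has an analytic equation $\alpha\beta=b'$. Here $b'$ is a local parameter on $B$, and the involution $y'\mapsto-y'$ interchanges $\alpha$ and $\beta$. At a point with $r$ nodal coordinates, $X_B$ is the product of $\C^{n-r}$ and $\{\alpha_1\beta_1=\dots=\alpha_r\beta_r\}$. This toric singularity has a small resolution (cf. \cite{De}). Its charts have the coordinates
$$
\alpha_1,\quad\alpha_2/\alpha_1,\quad\dots,\quad\alpha_r/\alpha_{r-1},\quad\beta_r
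$$
and their images under permutations of the indices. We compute $A'(w)$ on the resulting small analytic resolution $\tilde X_B\times\mathbb A^1$. In particular $A'(w)>0$. By \eqref{ram} the integer $A(v)$ is positive, so $X$ is canonical.

From now on we assume that $w(u)>0$ and $A(v)\le 2$.

2) {\it The case $e=1$.} Let $\nu$ be the codimension of the centre of $w$ on $\tilde X_B\times\mathbb A^1$. Then $A'(w)\ge w(u)+\nu-1$, and hence
$$
2\ge A(v)\ge(10-n)w(u)+\nu-1 .
$$
If $\nu=1$, then $w=\ord_u$, $v=v_0$ and $A(v)=10-n$. This is (b). Otherwise $\nu=2$, $n=9$, $w(u)=1$, and equality holds. The centre is then $F'\times\{0\}$ for a prime divisor $F'$ of $X_B$, and $w$ is the order of vanishing along this centre. The action map $X_B\times\C^*\to X$ is \'etale, so we obtain (c) with $F=\overline{\C^*F'}$.

3) {\it The case $e>1$.} The inertia group $I$ of $w$ has order $e$. It preserves $w$ and acts trivially on the residue field. So it fixes the centre of $w$ pointwise, and it acts on any eigenfunction $f$ by $\chi^{w(f)}$, where $\chi$ is a fixed faithful character. Since $I$ acts faithfully on $u$, the number $w(u)$ is prime to $e$. If $e>2$, then $I$ acts non-trivially on $b$, and the centre lies over $b=0$.

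Suppose first that $X_B\to B$ is not smooth at the general point of the centre of $w$ on $X_B$. Then $e=2$, and this centre is a closed point with $r\ge1$ nodal coordinates. We have $w(\alpha_i)=w(\beta_i)=w(b')/2$. So $\alpha_i/\alpha_{i-1}$ is a unit for $w$. The involution sends it to its inverse, hence its residue is $\pm1$. Thus $w$ is centred at a closed point of $\tilde X_B\times\mathbb A^1$, and $A'(w)\ge n+2$. Now \eqref{ram} gives $2A(v)\ge11$, a contradiction.

Therefore, at a general point of the centre, we can choose fibre coordinates $t_1,\dots,t_n$ which are eigenfunctions of $I$. They have the same character as $dx_i'/y_i'$, which is the character of $u$. So $w(t_i)\equiv w(u)\pmod e$, and $w(t_i)\ge1$. By \eqref{ram},
\begin{equation}\label{twelve}
2e\ \ge\ eA(v)\ \ge\ (10-n)w(u)+\sum_{i=1}^nw(t_i)+w(b)\ \ge\ 10+w(b).
\end{equation}
This forces $e=6$. Then $4w(u)+w(b)=w(g_2)$ is divisible by $6$, so $w(b)\ge2$, and equality holds throughout \eqref{twelve}. Consequently $w$ is the monomial valuation with $w(u)=w(t_i)=1$ and $w(b)=2$. Its centre is the only fixed point of $I$, namely the origin of the fibre $b=u=0$. So there is at most one such $v$. The valuation $v_*$ has $e=6$ and $A(v_*)=2$, hence $v=v_*$.
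\end{proof}

\subsection{The projective model of the ring of weak Jacobi forms}

We need three results of birational geometry.

(I) A klt variety has a small projective $\Q$-factorial modification. Let $(X',\Delta)$ be a klt pair, projective over $S$, with $K_{X'}+\Delta$ big over $S$. Then the $\Proj$ of its log canonical ring is a normal variety $Y$, projective over $S$. The birational map $X'\dashrightarrow Y$ extracts no divisors, and $K_Y+\Delta_Y$ is ample (see \cite[Corollary 1.4.3 and Theorem 1.2]{BCHM}).

(II) For a $\Q$-Cartier Weil divisor $D$ on a klt variety $Y$ the sheaf $\cO_Y(D)$ is Cohen--Macaulay (see \cite[Corollary 5.25]{KM}). If $Y$ is projective over an affine variety and $D-K_Y$ is ample, then $H^i(Y,\cO_Y(D))=0$ for $i>0$ (see \cite[Theorem 1-2-5]{KMM}).

(III) At a point of codimension two, a variety with canonical singularities is either regular or has a transversal Du Val singularity (see \cite{Re}). In the second case this point is the centre of a valuation of log discrepancy $1$.

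\begin{proposition}\label{model}
Let $n\le9$ and let $Y=\Proj R$, where $R$ is graded by the index. Then $Y$ is a normal variety, projective over $S$. It is isomorphic to $X$ in codimension one and in a neighbourhood of $\xi_0$. It has canonical singularities, its canonical sheaf is generated by $\Omega$, and $D$ is $\Q$-Cartier and ample on $Y$.
\end{proposition}
\begin{proof}
Let $X'\to X$ be a small $\Q$-factorial modification. The divisor $D$ is ample on the generic fibre and $S$ is affine, so $D$ is $\Q$-linearly equivalent to an effective $\Q$-divisor $D'$. For a small rational $\epsilon>0$ the pair $(X',\epsilon D')$ is klt, and $K_{X'}+\epsilon D'\sim_\Q\epsilon D$. By Lemma \ref{sections}, the variety given by (I) is $\Proj R$.

No divisors are extracted, so $\Omega$ has neither zeros nor poles on $Y$. Hence $K_Y\sim0$, and $D$ is $\Q$-Cartier and ample. A valuation with a centre on $Y$ has a centre on $X$. So $Y$ is canonical by Proposition \ref{mld}.

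No divisor of $X$ is contracted. Indeed, $X$ and $Y$ have the same generic fibre. The variety $X$ has no divisors over points of $S$. Over each irreducible curve in $S$ it has exactly one prime divisor, and $Y$ has at least one.

It remains to consider $\xi_0$. A rational positive definite form is a positive rational combination of squares of integral linear forms. We apply this to $(\z,\z)-\epsilon\sum z_i^2$ and clear denominators. For some $m$ we get $m(\z,\z)=3\sum z_i^2+\sum l_\nu(\z)^2$ with non-zero integral linear forms $l_\nu$. Put
$$
\Phi=\prod_i\omega(\tau,z_i)^3\prod_\nu\omega(\tau,l_\nu(\z)).
$$
Then $\Phi$, $x_i\Phi$ and $y_i\Phi$ belong to $R_m$, and $T(\Phi)\ne0$. So the coordinate ring of the chart $\{\Phi\neq0\}\subset Y$ contains $g_2,g_3,x_i,y_i$ and is contained in $\cO_{X,\xi_0}$. Therefore $\cO_{X,\xi_0}$ is one of its local rings.
\end{proof}

Let $Z\subset Y$ be the subscheme $g_2=g_3=0$. It contains no divisor, so all its components have codimension exactly two. One of its generic points is $\xi_0$. We put $\cL=\cO_Y(D)$, so that $R_1=H^0(Y,\cL)$.

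\begin{lemma}\label{local}
Let $n\le9$ and $\varphi\in J^w_{k,1}(L)$. Suppose that $T(\varphi)=0$ and that $\varphi\in(g_2,g_3)\cL_\xi$ for every generic point $\xi\ne\xi_0$ of $Z$. Then $\varphi\in(E_4,E_6)R_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{sections} the same local condition holds at $\xi_0$. By (II), $g_2,g_3$ is a regular sequence on $\cL$, and $\cL/(g_2,g_3)\cL$ has no embedded points. Hence $\varphi$ is a global section of $(g_2,g_3)\cL$. The exact sequence
$$
0\to\cL\to\cL\oplus\cL\to(g_2,g_3)\cL\to0
$$
and the vanishing of $H^1(Y,\cL)$ finish the proof.
\end{proof}

\section{The structure theorem in rank at most seven}

We can now state and prove the first main result.

\begin{theorem}\label{main}
Let $L$ be an even positive definite lattice of rank $n\le7$. Then
$$
T:\ J^w_{*,1}(L)\big/(E_4,E_6)J^w_{*,1}(L)\longrightarrow\cP(L)
$$
is an $O(L)$-equivariant isomorphism. For every subgroup $\Gamma\subset O(L)$,
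$$
\sum_k\dim J^w_{k,1}(L)^\Gamma\,x^k=\frac{\sum_j\dim\cP_j(L)^\Gamma\,x^{-j}}{(1-x^4)(1-x^6)} .
$$
\end{theorem}
\begin{proof}
Let $\xi$ be a generic point of $Z$. If $Y$ is regular at $\xi$, then the order of vanishing at $\xi$ has log discrepancy $2$. Otherwise (III) gives a valuation of log discrepancy $1$ with centre $\xi$. In both cases the valuation is $v_*$, by Proposition \ref{mld}. The centre of $v_*$ on $Y$ is $\xi_0$, so $\xi=\xi_0$. Now $T$ is injective by Lemma \ref{local} and bijective by Lemma \ref{inj}. A graded $\Gamma$-stable complement of $(E_4,E_6)R_1$ generates $R_1$ freely, which gives the formula.
\end{proof}

\begin{corollary}
Let $n\le7$. Then $E_4$ and $E_6$ generate a prime ideal of $J^w_{*,*}(L)$. The module $J^w_{*,1}(L)$ has exactly one generator of weight $0$ and none of positive weight. Moreover,
$$
\sum_jj\dim\cP_j(L)=\sum_{\gamma\in L^\vee/L}\Bigl(6\mu_\gamma-\frac n2\Bigr).
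$$
\end{corollary}
\begin{proof}
By the theorem for the lattices $L(m)$, the ideal is the kernel of the homomorphism $R\to\C[\z,t]$ which sends $\varphi\in R_m$ to $T(\varphi)t^m$. The other assertions follow from $\cP_0(L)=\C$ and Lemma \ref{RR}.
\end{proof}

By Example \ref{E8}, the theorem does not extend to rank $8$.

\section{Ranks eight and nine and rational elliptic surfaces}

For a lattice of rank $n\ge8$ we define the integer
$$
\sigma(L)=\min\bigl\{\tfrac12(P,P):\ P\in L\otimes E_8\text{ is a tensor of rank }8\bigr\}.
$$
We also define the \emph{expected dimension}
$$
e_k(L)=\chi_k(L)+\sum_j\dim\cP_j(L)\cdot\dim M_{-k-j-10},
$$
where
$$
\chi_k(L)=-\sum_{\varepsilon^{12}=1}\operatorname*{Res}_{x=\varepsilon}\frac{W_L(x)\,x^{-k-1}\,dx}{(1-x^4)(1-x^6)} .
$$
The number $\chi_k(L)$ depends only on the explicit values in Lemma \ref{RR}. Computing the residues at $0$ and $\infty$ we get
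$$
\dim J^w_{k,1}(L)=\chi_k(L)+\sum_i\dim M_{k_i-k-10}.
$$
The last sum involves only the weights $k_i\ge k+10$. So Lemma \ref{inj} gives
\begin{equation}\label{exp}
\dim J^w_{k,1}(L)=e_k(L)\quad\text{if $T$ is injective on $\bar J_{k'}$ for all $k'\ge k+10$.}
\end{equation}

\begin{theorem}\label{eight}
Let $L$ have rank $8$ and put $\sigma=\sigma(L)$. Then $\bar J_k=0$ for $k<-\sigma$, and $T:\bar J_k\to\cP_{-k}(L)$ is an isomorphism for $k\ge9-\sigma$. The nine remaining coefficients of $W_L$ are uniquely determined by Lemma \ref{RR}. We have
$$
\dim J^w_{k,1}(L)=\begin{cases}e_k(L),&k\ge-\sigma,\\0,&k<-\sigma.\end{cases}
$$
\end{theorem}

\begin{theorem}\label{nine}
Let $L$ have rank $9$ and let $k\in\Z$. Then $\dim J^w_{k,1}(L)=e_k(L)$, unless there is a primitive $l\in L^\vee$ such that all forms in $J^w_{k,1}(L)$ are divisible by $\vartheta(\tau,(l,\z))$. The exception includes the case when the space is zero.
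\end{theorem}

We recall some facts about a rational elliptic surface over an algebraically closed field of characteristic zero (see \cite[\S\S 8, 10]{Sh}). It is given by binary forms $g_2(s,t)$, $g_3(s,t)$ of degrees $4$ and $6$, and its Mordell--Weil rank is at most $8$. If the rank is $8$, then all fibres are irreducible and the Mordell--Weil group is the lattice $E_8$. In this case the intersection number of a section $Q$ with the zero section is $\frac12(Q,Q)-1$, also for $Q=0$.

Sections $P_1,\dots,P_n$ of a surface of rank $8$ define a tensor $P=\sum e_i\otimes P_i$ in $L\otimes E_8$ and an equivariant morphism $\iota_P:\mathbb A^2\setminus0\to U$. The pull-back of $\cO_U(D)$ descends to a line bundle on $\mathbb P^1$ of degree
$$
\sum c_i\bigl(\tfrac12(P_i,P_i)-1\bigr)+\sum c_{ij}\bigl(\tfrac12(P_i-P_j,P_i-P_j)-1\bigr)=\tfrac12(P,P)-c .
$$
By Lemma \ref{sections} it follows that
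\begin{equation}\label{degree}
\iota_P^*\varphi\in H^0\bigl(\mathbb P^1,\cO(k+\tfrac m2(P,P))\bigr)\qquad\text{for }\varphi\in J^w_{k,m}(L).
\end{equation}

\begin{lemma}\label{vanish}
If $n=8$ and $k<-\sigma(L)$, then $J^w_{k,1}(L)=0$.
\end{lemma}
\begin{proof}
Let $\varphi\in J^w_{k,1}(L)$ and let $P$ be a tensor of rank $8$ and norm $2\sigma(L)$. Take a Weierstrass cubic $E$ with eight points $a_1,\dots,a_8$, generic over a countable field of definition of $\varphi/\psi$. The pencil of cubics through these points has only irreducible members. Its ninth base point is $a_9=-\sum a_i$.

Blow up the nine points and take the last exceptional curve as the zero section. We get a rational elliptic surface of rank $8$ which has $E$ as a fibre. The other eight exceptional curves meet this fibre at the points $a_i-a_9$, which again give a generic point of $U$. Any eight independent sections are related to these by isogenies. So for any identification of the Mordell--Weil lattice with $E_8$, the image of $\iota_P$ contains a generic point of $U$. But $\iota_P^*\varphi=0$ by \eqref{degree}. Hence $\varphi=0$.
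\end{proof}

For a generic point $\xi\ne\xi_0$ of $Z$ we use the following notation. We choose $m_0>0$ such that $m_0D$ is Cartier on $Y$ and such that some form $\Psi\in J^w_{k_0,m_0}(L)$ does not vanish at $\xi$. The coordinate ring $\cA$ of the chart $\{\Psi\ne0\}\subset Y$ is graded by the weight. The point $\xi$ is a homogeneous prime $\mathfrak p\subset\cA$, and we denote its residue field by $\kappa$.

\begin{lemma}\label{top}
Let $n\le 9$ and suppose that $\xi$ is the centre of $v_0$. Then every non-zero form of index one has weight at least $k_0/m_0$. Every form of index one and weight greater than $n+k_0/m_0$ lies in $(g_2,g_3)\cL_\xi$.
\end{lemma}
\begin{proof}
The assumption means that $\cA$ has no negative weights and that $\mathfrak p=\cA_{>0}$. The first assertion follows, since $\varphi^{m_0}/\Psi\in\cA$.

The ring $\cA_\kappa=\cA\otimes_{\cA_0}\kappa$ is a positively graded normal $\kappa$-algebra of dimension two. Its canonical module is free, with a generator of degree $\wt\Omega=10-n$. Let $N$ be the reflexive $\cA_\kappa$-module defined by $\cL$. We grade it so that a form of weight $k$ has degree $k-k_0/m_0$. If $\lambda\in\operatorname{Hom}(N,\cA_\kappa)$ is homogeneous, then $\lambda^{m_0}\Psi\in\cA_\kappa$. So this dual module has no negative degrees. By graded local duality, the local cohomology $H^2_{\mathfrak p}(N)$ vanishes in degrees greater than $n-10$. Since $N$ is Cohen--Macaulay, the map $\varphi\mapsto[\varphi/g_2g_3]$ embeds $N/(g_2,g_3)N$ into $H^2_{\mathfrak p}(N)$. It lowers the degree by $10$. Hence $N/(g_2,g_3)N$ vanishes in degrees greater than $n$.
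\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Let $\xi\ne\xi_0$ be a generic point of $Z$, if there is one. By Proposition \ref{mld} and (III), $Y$ is regular at $\xi$ and the order of vanishing at $\xi$ is $v_0$. Hence $\cA_\kappa=\kappa[s,t]$ with $s$ and $t$ of weight one. The elements $g_2$, $g_3$ are binary forms of degrees $4$ and $6$. They are coprime because $Z$ has codimension two. So they define a rational elliptic surface over $\bar\kappa$.

The pairs $(x_i,y_i)$ are eight sections of this surface. They are independent because they form the generic point of $U$. So the surface has rank $8$, and the sections define a tensor $P\in L\otimes E_8$ of rank $8$. A closed point of $\Proj\kappa[s,t]$ is a prime of height one of $\cA$. By Proposition \ref{model} it is a prime divisor of $U$, and $\Psi$ does not vanish along it. Thus $\iota_P^*\Psi$ has no zeros, and \eqref{degree} gives
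$$
k_0/m_0=-\tfrac12(P,P)\le-\sigma .
$$

Lemmas \ref{top} and \ref{local} now show that $T$ is injective on $\bar J_k$ for $k\ge9-\sigma$. We apply Lemma \ref{inj}, Lemma \ref{vanish} and \eqref{exp}. The nine remaining coefficients are determined because a non-zero multiple of $(1-x^4)(1-x^6)$ cannot be supported in nine consecutive degrees.
\end{proof}

\begin{example} {\it The lattices $E_8(m)$.}
A tensor of rank $8$ in $E_8\otimes E_8$ is an endomorphism of $E_8$ with non-zero integral determinant, so its norm is at least $8$. Hence $\sigma(E_8(m))=4m$. For $m=1$ the generator $\Theta_{E_8}$ has weight $8-\sigma$, so the bound $9-\sigma$ is sharp. For $m=2$ the theorem says that all weights lie between $-8$ and $0$. There are $1$, $120$ and $135$ classes with $\mu_\gamma=0,1,2$, and Lemma \ref{RR} gives
$$
W_{E_8(2)}(x)=1+36x^{-2}+85x^{-4}+84x^{-6}+50x^{-8}.
$$
\end{example}

\begin{proof}[Proof of Theorem \ref{nine}]
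Assume that $J^w_{k,1}(L)$ has no common theta factor. In particular, it is not zero. Let $\xi\ne\xi_0$ be a generic point of $Z$, and let $\varphi$ be a form of index one and weight at least $k+10$. By \eqref{exp} and Lemma \ref{local} it is enough to show that $\varphi\in(g_2,g_3)\cL_\xi$.

If $\xi$ is the centre of $v_0$, this follows from Lemma \ref{top}. Assume that it is not. Then, by Proposition \ref{mld} and (III), $Y$ is regular at $\xi$, and the order of vanishing $v$ at $\xi$ is of type (c) for some divisor $F$. Let $s,t\in\mathfrak p$ be homogeneous regular parameters.

1) {\it The action of $\C^*$ on $\kappa$ is not trivial.} Suppose that it is. One of $g_2,g_3$ is non-zero in the discrete valuation ring $\cO_{Y,\xi}/(s)$. There it is a positive power of $t$ times a homogeneous unit, and this unit has weight zero. So $\wt t>0$, and similarly $\wt s>0$. Taking initial forms in $\kappa[s,t]$, we see that all non-zero homogeneous elements of $\mathfrak p$ have positive weight. Those of $\cA\setminus\mathfrak p$ have weight zero. So $\xi$ is the centre of $v_0$, a contradiction.

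2) {\it The divisor $F$ dominates $S$.} Otherwise $F$ is the divisor of a modular form $f$. A Jacobi form vanishing on $F$ is divisible by $f$, so it vanishes at $\xi$. Hence each homogeneous $h\in\cA\setminus\mathfrak p$ has $\ord_Fh=0$ and $\wt h=v(h)=0$. This contradicts 1).

3) {\it A rational elliptic surface.} For a homogeneous $h\in K$ with $\ord_Fh=0$, the initial form of $h$ at $\xi$ has degree $\wt h$ and depends only on $h|_F$. This gives an embedding of $\C(F)$ into the fraction field $\kappa(s,t)$ of the associated graded ring of $\cO_{Y,\xi}$. We obtain binary forms $\bar g_2,\bar g_3$ of degrees $4$ and $6$ with non-zero discriminant, and nine sections of the corresponding elliptic surface over $\bar\kappa$.

This surface is either rational or a product $E\times\mathbb P^1$. In the second case all sections are constant, so the functions of weight zero on $F$ are mapped to $\C^*$-invariant elements of $\kappa$. These functions form a field of transcendence degree $9$, which is the transcendence degree of $\kappa$. Then $\C^*$ acts trivially on $\kappa$, contrary to 1). So the surface is rational.

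Since $F$ is a divisor, the nine sections cannot satisfy two independent linear relations. Hence the Mordell--Weil group is $E_8$. It has no torsion, so the relations are generated by one primitive $l\in L^\vee$. Therefore $F$ is the divisor of $\vartheta(\tau,(l,\z))$.

4) {\it The forms $\bar g_2$ and $\bar g_3$ are coprime.} The pairs of forms with a common root form a variety of dimension $11$. Our surface has irreducible fibres, so at least six of them are singular, and the stabilizer of $(\bar g_2,\bar g_3)$ in $GL_2$ is finite. Suppose that there is a common root. After a linear change of $s,t$ the surface is then defined over an algebraically closed field $\kappa'\subset\bar\kappa$ of transcendence degree at most $11-4=7$ over $\C$. All its sections are defined over $\kappa'$ as well. So $\C(F)\subset\kappa'(s,t)$, which is impossible since $\dim F=10$.

5) By 4), the ideal $(\bar g_2,\bar g_3)$ contains all binary forms of degree $9$. By Nakayama's lemma $\mathfrak m_\xi^9\subset(g_2,g_3)$. By 3) and our assumption, some $\varphi_0\in J^w_{k,1}(L)$ does not vanish along $F$. Then $v(\varphi/\varphi_0)\ge10$, and so $\varphi\in\mathfrak m_\xi^{10}\cL_\xi\subset(g_2,g_3)\cL_\xi$.
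\end{proof}

\section{Explicit generators and modular differential equations}

In this section $L$ is any even positive definite lattice of rank $n\le7$. We choose a homogeneous basis $p_1,\dots,p_d$ of $\cP(L)$, with degrees $j_1,\dots,j_d$. We also choose homogeneous differential operators $\partial_i$ in $\z$ of order $j_i$, with constant coefficients, such that $(\partial_ip_r)(0)=\delta_{ir}$. Put
$$
\cD_i\varphi=\partial_i\bigl(e^{\pi^2E_2(\tau)(\z,\z)/6}\varphi(\tau,\z)\bigr)\big|_{\z=0},
$$
where $E_2=1-24q-\dots$ is the quasimodular Eisenstein series. The transformation law of $E_2$ shows that $\cD_i$ maps $J^w_{k,1}(L)$ to $M_{k+j_i}$.

\begin{corollary}\label{gens}
For every $k$ the map
$$
(\cD_1,\dots,\cD_d):\ J^w_{k,1}(L)\to M_{k+j_1}\oplus\dots\oplus M_{k+j_d}
$$
is an isomorphism. There is a constant $C\ne0$ such that
\begin{equation}\label{eta}
\det(\cD_i\Theta_\gamma)_{i,\gamma}=C\,\eta(\tau)^{12\sum_\gamma\mu_\gamma}.
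\end{equation}
Replace the $r$-th row of this determinant by $(\Theta_\gamma(\tau,\z))_\gamma$ and divide by the right-hand side of \eqref{eta}. The result is a weak Jacobi form $\phi_r$ of weight $-j_r$ with $T(\phi_r)=p_r$, and $\phi_1,\dots,\phi_d$ is a basis of $J^w_{*,1}(L)$ over $M_*$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} there is a basis $\varphi_r$ with $T(\varphi_r)=p_r$. The modular form $\cD_i\varphi_r$ vanishes for $j_i<j_r$ and equals $\delta_{ir}$ for $j_i=j_r$. So the matrix $(\cD_i\varphi_r)$ is unitriangular, which proves the first assertion. Let $\phi_r=\sum h_{r\gamma}\Theta_\gamma$ be the basis with $\cD_i\phi_r=\delta_{ir}$. Then $(h_{r\gamma})$ is the inverse transpose of $(\cD_i\Theta_\gamma)$. We conclude by Proposition \ref{free} and Cramer's rule.
\end{proof}

For $n=1$ the first assertion is the theorem of Eichler and Zagier. In this case \eqref{eta} is a product of two Wronskian identities, which are specializations of Macdonald identities (cf. \cite{Mi}).

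\begin{corollary}
A function $f\in V(L)$ is the $q^0$-term of a form in $J^w_{k,1}(L)$ if and only if $e^{\pi^2(\z,\z)/6}f$ has no Taylor terms in the degrees $j$ with $M_{k+j}=0$. For $k=0$ and $f=\sum a(l)\zeta^l$ this means that $f$ is even and
\begin{equation}\label{eut}
\sum_la(l)(l,\z)^2=\frac{(\z,\z)}{12}\sum_la(l).
\end{equation}
\end{corollary}
\begin{proof}
The Taylor coefficients of degree $j$ of $e^{\pi^2E_2(\z,\z)/6}\varphi$ lie in $M_{k+j}$, so the condition is necessary. Every non-zero space $M_{k+j}$ contains a form with constant term $1$. So if the condition holds, Corollary \ref{gens} gives a form $\varphi$ such that $\cD_i\varphi$ has the constant term $\partial_i(e^{\pi^2(\z,\z)/6}f)(0)$ for each $i$. These $d$ functionals separate the elements of $V(L)$, as one sees from the lowest Taylor terms. Hence $f$ is the $q^0$-term of $\varphi$.
\end{proof}

The necessity of \eqref{eut} is Gritsenko's identity from the theory of Borcherds products (see \cite{Gr}). Thus in rank at most $7$ it is the only obstruction for even elements of $V(L)$.

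Finally, let $\nabla^2$ be the Laplace operator of $L\otimes\C$. The modular differential operator
$$
H_k=\frac1{2\pi i}\frac{\partial}{\partial\tau}+\frac{\nabla^2}{8\pi^2}-\frac{2k-n}{24}E_2
$$
maps $J^w_{k,1}(L)$ to $J^w_{k+2,1}(L)$ (see \cite[\S 2]{AG}). For $p=\sum a_rp_r\in\cP(L)$ we write $\phi_p=\sum a_r\phi_r$.

\begin{corollary}
The space $\cP(L)$ is stable under $\nabla^2$. The generators satisfy the system of modular differential equations
$$
H_{-j}(\phi_p)=\frac1{8\pi^2}\,\phi_{\nabla^2p}+\sum_{j_r\ge j+2}f_{p,r}\,\phi_r,\qquad p\in\cP_j(L),\quad f_{p,r}\in M_{j_r-j+2}.
$$
If $p$ runs over a homogeneous basis of a graded complement of $\nabla^2\cP(L)$ in $\cP(L)$, then the forms $\phi_p$ generate $J^w_{*,1}(L)$ under $E_4$, $E_6$ and the operators $H_k$.
\end{corollary}
\begin{proof}
The Taylor term of degree $j-2$ of $H_{-j}(\phi_p)$ is $\nabla^2p/8\pi^2$. So the first two assertions follow from Theorem \ref{main}. The last one follows from them by induction on the weight.
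\end{proof}

For $D_n$ the Laplace operator sends the quartic of Example \ref{Dn} to $4(n-4)\sum z_i^2$. So for $2\le n\le7$, $n\ne4$, the generators of weights $-2$ and $0$ are obtained from the corresponding generator of weight $-4$ by differentiation, as in the system found in \cite[\S 5]{AG} for $D_8$.

\end{document}
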